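\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{dec}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\MHC}{\mathbf{MHC}}
\newcommand{\AHC}{\mathbf{AHC}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
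\newcommand{\hto}{\rightsquigarrow}
\newcommand{\lra}{\longrightarrow}

\title[The homotopy category of mixed Hodge complexes]{A Direct Computation of the Homotopy Category\\ of Mixed Hodge Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S35, 55U35}
\keywords{Mixed Hodge complex, absolute Hodge complex, minimal model, rectification, Cartan-Eilenberg category}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cirici and Guill\'en that absolute and mixed Hodge complexes form Cartan-Eilenberg categories, with graded mixed Hodge structures as minimal models. The strong and the weak equivalences turn out to coincide, so that neither resolutions nor lifting properties are needed.
\end{abstract}

\maketitle

\section{Introduction}

The mixed Hodge structure on the cohomology of a complex algebraic variety comes from a diagram of filtered complexes, a mixed Hodge complex in the sense of Deligne \cite{DeHIII}. Beilinson \cite{Be} showed that, after a renormalization of the weights, these diagrams compute the derived category of mixed Hodge structures. Cirici and Guill\'en \cite{CG} then obtained an explicit description of their homotopy category. They proved that Hodge complexes form a Cartan-Eilenberg category in the sense of \cite{GNPR}, that the cohomology is a minimal model, and that morphisms in the homotopy category are homotopy classes of \emph{ho-morphisms} between minimal models, that is, of maps of diagrams commuting up to given homotopies.

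The proof in \cite{CG} constructs injective models of filtered and bifiltered complexes, starting from results of Illusie and using d\'ecalage. It then establishes a lifting property for level-wise fibrant diagrams, rectifies ho-morphisms by means of iterated mapping cylinders, and appeals to the general theory of \cite{GNPR}. The purpose of this paper is to give a simpler proof, which has two steps.

The first step is a splitting. Each vertex of a Hodge complex is the direct sum of its cohomology and a contractible complex, compatibly with the filtrations. Replacing the comparison morphisms by homotopic ones is an isomorphism in the category of ho-morphisms, so we may assume that they vanish on the contractible summands. The whole diagram then splits. It follows that every quasi-isomorphism is a homotopy equivalence, and the Cartan-Eilenberg axioms hold trivially.

The second step identifies the localization, by checking its universal property. A ho-morphism is written as a fraction of strict morphisms through its mapping path. This fraction is visibly natural for strict morphisms of the target, and we observe that compatibility with arbitrary compositions and with homotopies follows formally from this naturality.

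Several ingredients are not new. The definitions are those of \cite{CG}. Our fraction is dual to the one used there, which goes back to Brown's factorization lemma \cite{Br}; Cirici \cite{Ci} uses paths to rectify ho-morphisms of algebras. Filtered contractions are constructed by Cirici and Sopena-Gilboy \cite{CS}. Closest to our first step is the work of Magalh\~aes \cite{Ma}, who proves a homotopy transfer theorem for operadic mixed Hodge diagrams and uses it to replace zig-zags of quasi-isomorphisms by single homotopy coherent maps. The idea of inverting quasi-isomorphisms by separating a minimal from a contractible summand is borrowed from $L_\infty$-algebras \cite{Ko}. Lemmas \ref{descent} and \ref{twofilt} and the induction in Proposition \ref{hodgesplit} are a form of Deligne's lemma of two filtrations and of his degeneration argument \cite{DeHII}, \cite{DeHIII}. We include their proofs, so the only result of Hodge theory that we assume is that mixed Hodge structures form an abelian category with strict morphisms.

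\medskip

Let us state the results. Write $\AHC$ and $\MHC$ for the categories of absolute and mixed Hodge complexes, $\Qq$ for the level-wise quasi-isomorphisms, and $\Hh$ for the morphisms that have a homotopy inverse as ho-morphisms. For a category $\Dd$ of diagrams, put $\Ho(\Dd)=\Dd[\Qq^{-1}]$, and let $\pi(\Dd^h)$ have the same objects, with homotopy classes of ho-morphisms as morphisms. Let $\Mm_0=\mathbf{G}^+(\MHS)$ be the category of graded mixed Hodge structures, and $\Mm_1$ its image under the shift of the weight filtration.

\begin{introA}
Let $(\Dd,r)$ be $(\AHC,0)$ or $(\MHC,1)$. Then $\Hh=\Qq$ in $\Dd$, and $(\Dd,\Hh,\Qq)$ is a right Cartan-Eilenberg category in which every object is fibrant and has a minimal model in $\Mm_r$. Moreover,
$$\pi(\Mm_r^h)\stackrel{\sim}{\lra}\pi(\Dd^h)\cong\Ho(\Dd).$$
\end{introA}

This contains Theorems 4.10 and 4.11 of \cite{CG} (we use the numbering of the arXiv version). The two cases are proved together, and d\'ecalage enters only in comparing them.

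\begin{introB}[\cite{CG}, Theorem 4.12]
The functor $\Dec_W:\Ho(\MHC)\to\Ho(\AHC)$ is an equivalence.
\end{introB}

We end by deducing Beilinson's equivalence and Carlson's formula for extensions \cite{Ca} (Corollaries \ref{beilinson} and \ref{carlson}). The auxiliary results of \cite{CG} on filtered derived categories of general abelian categories are neither used nor reproved.

\section{Splitting of Bifiltered Complexes}

In this section we give a criterion for a bifiltered complex of vector spaces to be the sum of its cohomology and a contractible complex.

Complexes and graded objects are bounded below. The filtration $W$ is increasing and $F$ is decreasing. Both are exhaustive and regular: in each degree, $W_p=0$ for $p\ll0$ and $F^q=0$ for $q\gg0$. We write $W_pF^q=W_p\cap F^q$. Our constructions preserve non-negative gradings and finite filtrations, so Theorem \ref{main} holds with the same proof if either condition is imposed throughout.

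\subsection{Strict differentials}
Let $(A,W,F)$ be a bifiltered complex. In the spectral sequence of $W$, the term $E_t^p$, for $t\geq0$, is the image of
$$Z_t^p=W_p\cap d^{-1}(W_{p-t})\quad\text{in}\quad A/(W_{p-1}+dW_{p+t-1}),$$
and $d$ induces $d_t:E_t^p\to E_t^{p-t}$. Let $F^qE_t^p$ be the image of $Z_t^p\cap F^q$. On $E_0^p=Gr_p^WA$ and $E_1^p=H(Gr_p^WA)$ this is the usual induced filtration. The map $d_t$ preserves $F$. It is called \emph{strict} if $F^qE_t\cap d_tE_t=d_t(F^qE_t)$ for all $q$.

\begin{lem}\label{descent}
Assume that $d_t$ is strict for all $t<l-p$. If a cocycle $z\in F^q$ lies in $W_p+dW_l$, then it lies in $W_p+d(W_lF^q)$.
\end{lem}
\begin{proof}
Let $z\in W_m$ with $m>p$. Then $z\in W_{m-1}+dW_{m+t}$ for $t=l-m$. If $t\geq0$, the class of $z$ in $F^qE_t^m$ is in the image of $d_t$, so it equals $d_t[y]$ with $y\in Z_t^{m+t}\cap F^q$. This means that the cocycle $z-dy\in W_mF^q$ lies in $W_{m-1}+dW_{m+t-1}$. Repeating until $t<0$, we move $z$ into $W_{m-1}$ by subtracting an element of $d(W_lF^q)$. The new cocycle satisfies the hypothesis, and we conclude by induction on $m$.
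\end{proof}

\begin{lem}\label{twofilt}
If $d_0,\dots,d_{t-1}$ are strict, then the filtration $F$ of $E_{t+1}$ is the one induced on the cohomology of $(E_t,d_t,F)$.
\end{lem}
\begin{proof}
One inclusion is clear. For the other, let $x\in Z_t^p\cap F^q$ with $d_t[x]=0$, so that $dx\in W_{p-t-1}+dW_{p-1}$. Lemma \ref{descent} gives $y\in W_{p-1}F^q$ with $x-y\in Z_{t+1}^p\cap F^q$, and $[x-y]=[x]$ in $E_t^p$.
\end{proof}

\subsection{Split complexes}
\begin{lem}\label{sections}
Let $e:U\to V$ be a linear map between bifiltered vector spaces, with $W_pF^qV\subset e(W_pF^qU)$ for all $p,q$. Then $e$ has a section preserving both filtrations.
\end{lem}
\begin{proof}
In $V$, choose a complement $V^{p,q}$ of $W_{p-1}F^q+W_pF^{q+1}$ in $W_pF^q$. Since $W_pF^q=0$ for $p-q\ll0$, induction on $p-q$ shows that $W_pF^q$ is the sum of the $V^{p',q'}$ with $p'\leq p$ and $q'\geq q$. The sum of all the $V^{p,q}$ is direct: in a non-trivial relation, the non-zero term with largest $p$, and then smallest $q$, would lie in $W_{p-1}F^q+W_pF^{q+1}$. Now lift each $V^{p,q}$ to $W_pF^qU$.
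\end{proof}

From now on we fix a \emph{level} $r\in\{0,1\}$.

\begin{defi}
A linear map of degree $-m$ between filtered or bifiltered complexes is \emph{admissible} if it sends $W_p$ into $W_{p+mr}$ for all $p$ and, in the bifiltered case, preserves $F$. A complex $C$ is \emph{$r$-contractible} if $1_C=dc+cd$ for an admissible map $c$ of degree $-1$. A filtered or bifiltered complex $A$ is \emph{$r$-split} if, as such, it is a direct sum $H\oplus C$ with $d|_H=0$ and $C$ an $r$-contractible complex.
\end{defi}

In this situation $H$ is $H(A)$ with its induced filtrations. The identity $x=dcx+cdx$ gives $E_{r+1}(C)=0$. Hence $E_{r+1}(A)=E_\infty(A)=Gr^WH(A)$, and this canonical identification respects $F$.

\begin{prop}\label{split}
If every $d_t$ is strict and $d_t=0$ for $t>r$, then $A$ is $r$-split.
\end{prop}
\begin{proof}
Let $Z$ and $B$ be the cocycles and coboundaries of $A$. The vanishing of $d_t$ says that $W_p\cap dW_{p+t}\subset W_{p-1}+dW_{p+t-1}$. Hence $W_p\cap B\subset(W_{p-1}\cap B)+dW_{p+r}$, and by regularity
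\begin{equation}\label{bound}
W_p\cap B\subset dW_{p+r}.
\end{equation}
Lemma \ref{descent} shows that every class in $W_pF^qH(A)$ has a representative in $W_pF^q$. With $p\ll0$, it also shows that $dW_l\cap F^q=d(W_lF^q)$. Apply Lemma \ref{sections} to $Z\to H(A)$ and to $d:A\to B$, where $B$ is filtered by the subspaces $dW_l$ and $B\cap F^q$. We obtain a bifiltered section $\sigma:H(A)\to Z$, and a section $\tau:B\to A$ which preserves $F$ and sends $dW_l$ into $W_l$.

Then $\rho(x)=[x-\tau dx]$ defines a morphism of bifiltered complexes $A\to H(A)$ with $\rho\sigma=1$ and $\rho\tau=0$. Thus $A=\sigma H(A)\oplus C$, where $C=\ker\rho$. For $x\in C$ we have $x-\tau dx\in B$, and we put $c(x)=\tau(x-\tau dx)\in C$. Then $dcx+cdx=(x-\tau dx)+\tau dx=x$, and $c$ is admissible by (\ref{bound}).
\end{proof}

Taking $F$ trivial, we see that a filtered complex with $d_t=0$ for $t>r$ is $r$-split.

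\section{Diagrams up to Homotopy}

We now show that a diagram with split vertices is homotopy equivalent to its cohomology, and that functors inverting quasi-isomorphisms extend to ho-morphisms. No Hodge theory is involved.

\subsection{Ho-morphisms}
Fix a field $\kk\subset\RR$ and a zig-zag $0\to1\leftarrow2\to\cdots\leftarrow s$. A \emph{diagram} $X$ consists of a filtered complex $X_0=(X_\kk,W)$ over $\kk$, filtered complexes $(X_i,W)$ over $\CC$ for $0<i<s$, a bifiltered complex $X_s=(X_\CC,W,F)$ over $\CC$, and a \emph{comparison morphism} $\varphi_u:X_i\to X_j$ of filtered complexes for each arrow $u:i\to j$. In every formula attached to an arrow, scalars are extended to $\CC$ and $F$ is forgotten. A \emph{morphism} $f:X\to Y$ is a family of morphisms $f_i:X_i\to Y_i$ with $\varphi_uf_i=f_j\varphi_u$. This defines a category $\Gamma$. The cohomologies $H(X_i)$ form a diagram $H(X)$.

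\begin{defi}[\cite{CG}, Section 3.2]
A \emph{ho-morphism} $f:X\hto Y$ consists of morphisms $f_i:X_i\to Y_i$ and admissible maps $f_u:X_i\to Y_j$ of degree $-1$ such that
$$df_u+f_ud=\varphi_uf_i-f_j\varphi_u.$$
A \emph{homotopy} from $f$ to $g$ consists of admissible maps $h_i:X_i\to Y_i$ of degree $-1$ and $h_u:X_i\to Y_j$ of degree $-2$ such that
$$dh_i+h_id=g_i-f_i,\qquad h_ud-dh_u=g_u-f_u+h_j\varphi_u-\varphi_uh_i.$$
\end{defi}

Morphisms are the ho-morphisms with all $f_u=0$, and composition is given by $gf=(g_if_i,\,g_uf_i+g_jf_u)$. If all the $f_i$ are isomorphisms, then $f$ has the inverse $(f_i^{-1},-f_j^{-1}f_uf_i^{-1})$. Homotopies can be added and subtracted. They can also be composed with ho-morphisms, by $bh=(b_ih_i,\,b_uh_i+b_jh_u)$ and $ha=(h_ia_i,\,h_ua_i-h_ja_u)$. Thus for every full subcategory $\Dd\subset\Gamma$ the homotopy classes of ho-morphisms form a category $\pi(\Dd^h)$, which is full in $\pi(\Gamma^h)$.

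Let $\Hh$ be the class of morphisms that become invertible in $\pi(\Gamma^h)$, and $\Qq$ the class of level-wise quasi-isomorphisms. Clearly $\Hh\subset\Qq$.

\begin{prop}\label{formal}
If all the vertices of $X$ are $r$-split, then $X\cong H(X)$ in $\pi(\Gamma^h)$.
\end{prop}
\begin{proof}
Write $X_i=H(X_i)\oplus C_i$. Let $e_i$ be the projector onto $H(X_i)$, and $c_i$ the contraction of $C_i$ extended by zero, so that $dc_i+c_id=1-e_i$. Let $X'$ have the same vertices as $X$ and the comparison morphisms $e_j\varphi_ue_i$. Then
$$(1,\;c_j\varphi_u+e_j\varphi_uc_i):X'\hto X$$
is a ho-morphism, and it is invertible because its vertex maps are identities. The inclusion $H(X)\to X'$ and the projection $X'\to H(X)$ are morphisms of diagrams. Their composites are $1_{H(X)}$ and $e=(e_i)$. Since $c_ie_i=e_ic_i=0$, the pair $(c_i,0)$ is a homotopy from $e$ to $1_{X'}$.
\end{proof}

\subsection{Rectification}
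For a filtered or bifiltered complex $A$, define a complex $PA$ by
$$(PA)^n=A^n\oplus A^{n-1},\qquad d(y,z)=(dy,\,y-dz),\qquad W_p(PA)^n=W_pA^n\oplus W_{p+r}A^{n-1},$$
with $F$ the direct sum filtration. The map $(y,z)\mapsto(z,0)$ makes it $r$-contractible.

\begin{defi}
The \emph{mapping path} of $f:X\hto Y$ is the diagram $\Pp(f)$ with vertices $X_i\oplus PY_i$ and comparison morphisms
$$(x,y,z)\longmapsto\big(\varphi_ux,\;\varphi_uy+(\varphi_uf_i-f_j\varphi_u)x,\;\varphi_uz+f_ux\big).$$
\end{defi}

These maps commute with $d$ precisely because $df_u+f_ud=\varphi_uf_i-f_j\varphi_u$. The formulas
$$\partial_0(x,y,z)=x,\qquad\partial_1(x,y,z)=f_ix+y,\qquad\iota_i(x)=(x,0,0),\qquad\iota_u(x)=(0,f_ux,0)$$
define morphisms $\partial_0:\Pp(f)\to X$ and $\partial_1:\Pp(f)\to Y$, and a ho-morphism $\iota:X\hto\Pp(f)$. They satisfy
\begin{equation}\label{factor}
\partial_0\in\Qq,\qquad\partial_0\iota=1_X,\qquad\partial_1\iota=f.
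\end{equation}

\begin{teo}\label{rect}
Let $\Dd\subset\Gamma$ be a full subcategory closed under mapping paths of ho-morphisms. Every functor $T:\Dd\to\Ee$ that inverts $\Qq$ factors uniquely through $\Dd\to\pi(\Dd^h)$.
\end{teo}
\begin{proof}
By (\ref{factor}), the only possible value on a ho-morphism $f:X\hto Y$ is
$$T'(f):=T(\partial_1)\,T(\partial_0)^{-1}.$$
A morphism $b:Y\to Z$ induces a morphism $\Pp(f)\to\Pp(bf)$, given by $(x,y,z)\mapsto(x,by,bz)$. Its composites with $\partial_0$ and $\partial_1$ are $\partial_0$ and $b\partial_1$. Therefore
\begin{equation}\label{natural}
T'(bf)=T(b)\,T'(f).
\end{equation}
For $f=1_Y$ the map $\iota$ is a morphism, so (\ref{factor}) gives $T'(1_Y)=1$. By (\ref{natural}), $T'$ extends $T$.

Let $g:Y\hto Z$ be a ho-morphism, and take the maps $\partial_0,\partial_1,\iota$ of $\Pp(g)$. The ho-morphism $e=\iota f$ satisfies $\partial_0e=f$ and $\partial_1e=gf$. Using (\ref{natural}) twice,
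$$T'(gf)=T(\partial_1)\,T'(e)=T(\partial_1)\,T(\partial_0)^{-1}\,T'(f)=T'(g)\,T'(f).$$

Finally, the equations for a homotopy $h$ between $f,g:X\hto Y$ say that
$$e_i=(f_i,\;g_i-f_i,\;h_i),\qquad e_u=(f_u,\;g_u-f_u,\;-h_u)$$
is a ho-morphism $e:X\hto\Pp(1_Y)$. It satisfies $\partial_0e=f$ and $\partial_1e=g$, and the same computation gives $T'(g)=T'(1_Y)\,T'(f)=T'(f)$.
\end{proof}

\section{Absolute and Mixed Hodge Complexes}

We use the following theorem of Deligne (\cite{DeHII}, 1.2.10 and 2.3.5). \emph{The category $\MHS$ of mixed Hodge structures over $\kk$ is abelian, its kernels and cokernels are those of the underlying vector spaces with the induced filtrations, and its morphisms are strictly compatible with $W$ and $F$.} In particular, a bijective morphism is an isomorphism, and a morphism between pure structures of different weights is zero.

\subsection{Hodge complexes}
\begin{defi}\label{hodge}
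A diagram $K$ is a \emph{Hodge complex of level $r$} if:
\begin{enumerate}
\item[(H$_0$)] The comparison morphisms induce isomorphisms on $E_{r+1}$, and each $H^n(K_\kk)$ is finite dimensional.
\item[(H$_1$)] The differential $d_0$ of $Gr^WK_\CC$ is strict.
\item[(H$_2$)] For all $n$ and $p$, the filtration $F$ of $H^n(Gr_p^WK_\CC)$ makes $H^n(Gr_p^WK_\kk)$ a pure Hodge structure of weight $p+rn$.
\end{enumerate}
\end{defi}

Axiom (H$_2$) refers to an isomorphism of complexes $\alpha_K:E_1(K_\kk)\otimes\CC\to E_1(K_\CC)$. For $r=0$ it is given by (H$_0$). For $r=1$ it is left implicit in \cite{CG}, and we only ask that (H$_2$) hold for some $\alpha_K$ inducing on $E_2$ the isomorphism of (H$_0$). Deligne's stricter convention is covered in Remark \ref{variant}.

The Hodge complexes of level $1$ form the category $\MHC$ of \cite{CG}. The category $\AHC$ is defined there by (H$_0$) and (H$_2$) for $r=0$, together with the degeneration at $E_1$ of the spectral sequences of $(K_\kk,W)$, $(K_\CC,F)$, $(Gr_FK_\CC,W)$ and $(Gr^WK_\CC,F)$. The last degeneration is (H$_1$). All four hold for $0$-split complexes, so the next proposition shows that $\AHC$ consists exactly of the Hodge complexes of level $0$.

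A graded mixed Hodge structure $M$ defines a Hodge complex of level $r$ with zero differentials, identity comparison morphisms, and $W_{p+rn}M^n$ as the $p$-th step of the weight filtration in degree $n$. These diagrams form a full subcategory $\Mm_r$ of $\Gamma$. In the notation of \cite{CG}, $\Mm_0=\mathbf{G}^+(\MHS)$ and $\Mm_1=S_W(\mathbf{G}^+(\MHS))$.

\begin{prop}\label{hodgesplit}
Let $K$ be a Hodge complex of level $r$. Then its vertices are $r$-split, and $H(K)$ is isomorphic to an object of $\Mm_r$.
\end{prop}
\begin{proof}
For $t\geq1$, the complex $E_t=E_t(K_\CC)$ has the $\kk$-structure $E_t(K_\kk)$. We claim that $d_0,\dots,d_{t-1}$ are strict, and that the part of degree $n$ of $E_t^p$ is a pure Hodge structure of weight $p+rn$. For $t=1$ these are the axioms. Assume the claim for $t$. The map $d_t$ is defined over $\kk$, preserves $F$, and lowers the weight by $t-r\geq0$, so it is a morphism of mixed Hodge structures. Hence it is strict, it vanishes if $t>r$, and its cohomology is pure of the stated weights. Lemma \ref{twofilt} gives the claim for $t+1$.

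Thus Proposition \ref{split} applies to $K_\CC$, and by (H$_0$) to the other vertices. In particular $Gr^WH(K_i)=E_{r+1}(K_i)$. So the comparison morphisms of $H(K)$ are filtered isomorphisms, and $Gr_p^WH^n(K)$ is pure of weight $p+rn$.
\end{proof}

\begin{lem}\label{closed}
If $X$ and $Y$ are Hodge complexes of level $r$, so is $\Pp(f)$ for every $f:X\hto Y$.
\end{lem}
\begin{proof}
The summands $PY_i$ are $r$-contractible, so $\partial_0$ induces isomorphisms on $E_{r+1}$ and on cohomology, respecting $F$. This gives (H$_0$). If $r=0$ it also gives (H$_2$), and (H$_1$) holds because $Gr^WPY_\CC$ has a contraction preserving $F$. If $r=1$, there is a decomposition of complexes
$$Gr_p^W(PY_i)=Gr_p^WY_i\oplus(Gr_{p+1}^WY_i)[-1]$$
compatible with $F$, which gives (H$_1$). The cohomology of both summands has weight $p+n$ in degree $n$, and $d_1(y,z)=(d_1y,\,y-d_1z)$. So $\alpha_X\oplus\alpha_Y\oplus\alpha_Y$ is an isomorphism of complexes for which (H$_2$) holds. It commutes with $\partial_0$, and hence induces the required isomorphism on $E_2$.
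\end{proof}

\subsection{Minimal models}
We recall the terminology of \cite{GNPR}, for a category $\Dd$ with classes of morphisms $\Hh\subset\Qq$. An object $M$ is \emph{fibrant} if the functor $\Dd[\Hh^{-1}](-,M)$ sends $\Qq$ to bijections. It is \emph{minimal} if, in addition, each of its endomorphisms in $\Qq$ is an automorphism. A \emph{model} of $K$ is a morphism $K\to M$ of $\Dd[\Hh^{-1}]$ that becomes invertible in $\Ho(\Dd)=\Dd[\Qq^{-1}]$. The triple $(\Dd,\Hh,\Qq)$ is a \emph{right Cartan-Eilenberg category} if every object has a fibrant model.

\begin{teo}\label{main}
Let $(\Dd,r)$ be $(\AHC,0)$ or $(\MHC,1)$. Then $\Hh=\Qq$ in $\Dd$, and $(\Dd,\Hh,\Qq)$ is a right Cartan-Eilenberg category in which every object is fibrant and has a minimal model in $\Mm_r$. Moreover,
$$\pi(\Mm_r^h)\stackrel{\sim}{\lra}\pi(\Dd^h)\cong\Ho(\Dd).$$
The same holds for every full subcategory of $\Dd$ that contains $\Mm_r$ and is closed under mapping paths.
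\end{teo}
\begin{proof}
By Propositions \ref{hodgesplit} and \ref{formal}, every object of $\pi(\Dd^h)$ is isomorphic to an object of $\Mm_r$. So the inclusion $\pi(\Mm_r^h)\to\pi(\Dd^h)$ is an equivalence.

Let $f:M\hto N$ be a ho-morphism between objects of $\Mm_r$ such that the $f_i$ are quasi-isomorphisms. Since the differentials vanish, the $f_i$ commute with the comparison morphisms and define a bijective morphism of graded mixed Hodge structures. Hence they are isomorphisms, and $f$ is invertible. In $\pi(\Dd^h)$, every morphism of $\Qq$ is isomorphic to such an $f$. This proves that $\Hh=\Qq$.

Thus $\Dd\to\pi(\Dd^h)$ inverts $\Qq$. By Lemma \ref{closed} and Theorem \ref{rect} it is universal with this property, so $\pi(\Dd^h)\cong\Dd[\Qq^{-1}]=\Dd[\Hh^{-1}]$. Every object is fibrant because $\Hh=\Qq$. The isomorphisms of the first paragraph are models, and the objects of $\Mm_r$ are minimal by the second paragraph.
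\end{proof}

\begin{rmk}\label{variant}
Following \cite{DeHIII}, 8.1.5, one may require the comparison morphisms of a mixed Hodge complex to be isomorphisms already on $E_1$, and to induce $\alpha_K$. This subcategory is also closed under mapping paths, so Theorem \ref{main} applies to it. Indeed, the sequence of diagrams
\begin{equation}\label{ses}
0\lra PY\lra\Pp(f)\stackrel{\partial_0}{\lra}X\lra0
\end{equation}
splits at each vertex, so it remains exact on $E_1$ and on $F^qE_1$. By the five lemma, the comparison morphisms of $\Pp(f)$ are isomorphisms on $E_1$. The five lemma also gives (H$_2$), since $V$ is pure of weight $w$ exactly when all the maps $F^q\oplus\overline{F}{}^{\,w-q+1}\to V_\CC$ are bijective.
\end{rmk}

The d\'ecalage $\Dec_W:\Gamma\to\Gamma$ replaces the filtration $W$ of each vertex $A$ by
$$(\Dec\,W)_pA^n=W_{p-n}A^n\cap d^{-1}(W_{p-n-1}A^{n+1}).$$

\begin{teo}\label{dec}
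The functor $\Dec_W$ sends $\MHC$ to $\AHC$, and $\Dec_W:\Ho(\MHC)\to\Ho(\AHC)$ is an equivalence.
\end{teo}
\begin{proof}
A map $g$ of degree $-m$ preserves $\Dec\,W$ if it raises $W$ by at most $m$ and $dg-(-1)^mgd$ raises $W$ by at most $m-1$. Hence $\Dec_W$ turns contractions, ho-morphisms and homotopies of level $1$ into those of level $0$. For $K\in\MHC$, Proposition \ref{hodgesplit} then shows that $\Dec_WK$ has $0$-split vertices and cohomology isomorphic to an object of $\Mm_0$, so it lies in $\AHC$. We obtain a functor $\pi(\MHC^h)\to\pi(\AHC^h)$, which by Theorem \ref{main} is the one induced on the localizations. It restricts to an isomorphism $\pi(\Mm_1^h)\cong\pi(\Mm_0^h)$, because at both levels a map is admissible exactly when it preserves the original filtrations of the graded mixed Hodge structures.
\end{proof}

\subsection{Applications}
In this last part $r=0$. By Deligne's theorem, complexes of mixed Hodge structures are absolute Hodge complexes.

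\begin{cor}[\cite{Be}, Theorem 3.4]\label{beilinson}
The natural functor $\mathbf{D}^+(\MHS)\to\Ho(\AHC)$ is an equivalence.
\end{cor}
\begin{proof}
Let $\Dd\subset\AHC$ consist of the diagrams isomorphic to a complex of mixed Hodge structures, so that $\mathbf{D}^+(\MHS)\simeq\Ho(\Dd)$. Let $f$ be a ho-morphism between objects of $\Dd$. The argument of Remark \ref{variant}, applied to (\ref{ses}) on $E_0$, shows that the comparison morphisms of $\Pp(f)$ are filtered isomorphisms and that $Gr_p^W\Pp(f)^n$ is pure of weight $p$. So $\Pp(f)\in\Dd$. By Theorem \ref{main}, both $\pi(\Mm_0^h)\to\Ho(\Dd)$ and its composite with $\Ho(\Dd)\to\Ho(\AHC)$ are equivalences.
\end{proof}

For mixed Hodge structures $V$ and $V'$ put
$$J(V,V')=\frac{\Hom^W(V_\CC,V'_\CC)}{\Hom^W(V_\kk,V'_\kk)+\Hom^W_F(V_\CC,V'_\CC)},$$
where the indices name the filtrations that the linear maps must preserve.

\begin{cor}[cf.\ \cite{Ca}, \cite{CG}]\label{carlson}
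For absolute Hodge complexes $K$ and $L$ there is a bijection
$$\Ho(\AHC)(K,L)\cong\prod_n\Big(\Hom_\MHS(H^nK,H^nL)\oplus J(H^nK,H^{n-1}L)\Big).$$
In particular $\Ext^1_\MHS(V,V')\cong J(V,V')$, and $\Ext^n_\MHS(V,V')=0$ for $n>1$.
\end{cor}
\begin{proof}
By Theorem \ref{main} we may assume that $K,L\in\Mm_0$. A ho-morphism is then a morphism of graded mixed Hodge structures together with arbitrary maps $f_u:K_\CC\to L_\CC$ of degree $-1$ preserving $W$. A homotopy fixes the former and adds $h_i-h_j$ to $f_u$. All the $h_i$ preserve $W$; in addition $h_0$ is defined over $\kk$ and $h_s$ preserves $F$. So the families $(f_u)$ are classified by their alternating sum along the zig-zag, modulo the maps $h_0-h_s$. This gives the formula. For the last assertion, place $V$ in degree $n$ and $V'$ in degree $0$, and apply Corollary \ref{beilinson}.
\end{proof}

\begin{thebibliography}{GNPR10}

\bibitem[Bei86]{Be}
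A.~A. Beilinson, \emph{Notes on absolute Hodge cohomology}, Applications of algebraic $K$-theory to algebraic geometry and number theory, Contemp. Math., vol.~55, 1986, pp.~35--68.

\bibitem[Bro73]{Br}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[Car80]{Ca}
J.~A. Carlson, \emph{Extensions of mixed Hodge structures}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, 1980, pp.~107--127.

\bibitem[Cir15]{Ci}
J.~Cirici, \emph{Cofibrant models of diagrams: mixed Hodge structures in rational homotopy}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1307.4968.

\bibitem[CG16]{CG}
J.~Cirici and F.~Guill\'en, \emph{Homotopy theory of mixed Hodge complexes}, Tohoku Math. J. (2) \textbf{68} (2016), no.~3, 349--375; arXiv:1304.6236.

\bibitem[CS20]{CS}
J.~Cirici and A.~Sopena-Gilboy, \emph{Filtered $A$-infinity structures in complex geometry}, arXiv:2011.03989.

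\bibitem[Del71]{DeHII}
P.~Deligne, \emph{Th\'eorie de Hodge. II}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{40} (1971), 5--57.

\bibitem[Del74]{DeHIII}
P.~Deligne, \emph{Th\'eorie de Hodge. III}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{44} (1974), 5--77.

\bibitem[GNPR10]{GNPR}
F.~Guill\'en, V.~Navarro, P.~Pascual, and A.~Roig, \emph{A Cartan-Eilenberg approach to homotopical algebra}, J. Pure Appl. Algebra \textbf{214} (2010), no.~2, 140--164.

\bibitem[Kon03]{Ko}
M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[Mag26]{Ma}
P.~Magalh\~aes, \emph{Mixed Hodge formality}, arXiv:2607.21176.

\end{thebibliography}

\end{document}
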